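\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}{\large\bf RELATIVISTIC WAVE FUNCTION OF A FREELY FALLING PARTICLE DOWN TO THE SCHWARZSCHILD SINGULARITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

We obtain the Klein--Gordon wave function of a particle falling radially into a Schwarzschild black hole, with an error bound that is uniform down to $r=0$. Let $\e$ be the ratio of the Compton wavelength to the Schwarzschild radius. For a particle released at infinity, the wave function found by quantizing the Jacobi equation is asymptotically correct precisely when $\e^{2/5}\ll r/2M\ll\e^{-1/7}$. The particle reaches the singularity in a hollow spot of angular size $\e^{1/4}$, whose profile we give in closed form.

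\section{Introduction}

In a freely falling frame, gravity acts on a quantum particle through tidal forces. De Siqueira, Pedrosa and Bezerra de Mello \cite{SPB} used this to describe radial fall in the Schwarzschild space-time. They quantized the Jacobi equation as a time-dependent oscillator and solved it with the invariants of Lewis and Riesenfeld \cite{LR}. Schr\"odinger equations of this kind, and corrections to them, have since been derived from relativistic wave equations by expanding in Fermi coordinates \cite{Fermi}.

The theory of semiclassical packets and Gaussian beams \cite{beams} justifies such expansions on a compact piece of a geodesic. Its constants depend on that piece, so it does not say how close to the singularity the approximation holds, or what replaces it. The singularity has been studied separately. Massless waves behave there as $A\log r+B$ \cite{DN}, as proved by Fournodavlos and Sbierski \cite{FS}. Li \cite{Li} obtained a scattering theory for the corresponding coefficients in Kasner space-times. These works contain no semiclassical parameter and do not follow a massive particle. We know of no earlier result that joins the two descriptions.

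Here we join them. Let $\e=\hbar/(2Mm)$, with $G=c=1$, and measure lengths in units of $2M$. We consider exact Klein--Gordon packets of width $\e^{1/2}$ at the horizon, with an arbitrary Schwartz profile. This class contains the normalizable states of \cite{SPB}. We prove three results.

First, an explicit wave function approximates the exact one with relative error $O(\e^{1/12})$, uniformly from large distances through the horizon to $r=0$. Second, the Jacobi wave function is correct in norm if and only if $\e^{2/5}\ll r\ll\e^{-1/7}$ for a particle released at infinity, and we find the correction at each end of this range. For a faster particle the upper limit is $\e^{-1/2}$. Third, its angular probabilities remain correct as $r\to0$ if and only if $r\gg\e^{1/2}$. They then cross over to an explicit non-Gaussian law of arrival at the singularity.

Section 2 recalls the Jacobi wave function. Section 3 gives a uniform approximation of the Klein--Gordon modes. In Section 4 we superpose the modes and derive the three results. Section 5 contains comments on their scope.

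\section{Jacobi Fields}

We use the ingoing coordinate $v=t+r_*$, where $r_*=r+\log|1-r|$. The metric and the field equation are
\begin{equation}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac1r,\qquad \e^2\Box\Phi=\Phi .
\end{equation}
For a geodesic with energy $E$ and angular momentum $L$ per unit mass, put
\begin{equation}\label{PS}
P=\sqrt{E^2-f\Big(1+\frac{L^2}{r^2}\Big)},\qquad Q=r^2P,\qquad
S(r;E,L)=\int_1^r\frac{1+L^2/r^2}{E+P}\,dr .
\end{equation}
Then $f\,\partial_rS=E-P$, and differentiation gives
\begin{equation}\label{dS}
\partial_E^2S=\int_1^r\frac{1+L^2/r^2}{P^3}\,dr,\qquad
\frac{\partial S}{\partial(L^2)}=\int_1^r\frac{dr}{2r^2P}.
\end{equation}

Fix $E_0\ge1$. The case treated in \cite{SPB} is $E_0=1$. We write $P_0,Q_0,S_0$ for the values at $E=E_0$, $L=0$. The reference geodesic falls along the polar axis and crosses the horizon at $v=\tau=0$. It obeys $dr/d\tau=-P_0$ and $v=v_0(r):=\partial_ES(r;E_0,0)$. Along it, the quantized Jacobi equation of \cite{SPB} is
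\begin{equation}\label{Sch}
i\e\,\partial_\tau\Psi=\Big[-\frac{\e^2}2\Delta_Z+\frac{|Z_\perp|^2-2Z_1^2}{4r^3}\Big]\Psi .
\end{equation}

The functions $P_0$ and $r$ are radial and transverse Jacobi fields, because $\ddot P_0=P_0/r^3$ and $\ddot r=-1/(2r^2)$. Put $h=\e^{1/2}$, $\xi=Z_1/(hP_0)$ and $y=Z_\perp/(hr)$. The standard unitary substitution
\begin{equation}\label{lens}
\Psi=(h^3Q_0)^{-1/2}\exp\Big[\frac{i}{2\e}\Big(\frac{\dot P_0}{P_0}Z_1^2+\frac{\dot r}{r}|Z_\perp|^2\Big)\Big]\chi_r(\xi,y)
\end{equation}
turns \eqref{Sch} into $2i\partial_\tau\chi=-(P_0^{-2}\partial_\xi^2+r^{-2}\Delta_y)\chi$. We expand in the waves $e^{-ik\xi+i\bp\cdot y}$, denote the unitary Fourier transform by a hat, and write $p=|\bp|$. The general solution is
\begin{equation}\label{chi}
\hat\chi_r=e^{\frac i2(s_1k^2+s_2p^2)}\hat\psi,\qquad
s_1=\int_1^r\frac{dr}{P_0^3},\qquad s_2=\int_1^r\frac{dr}{r^2P_0},
\end{equation}
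where $\psi$ is the profile at the horizon. From now on $\psi$ is a fixed Schwartz function with $\|\psi\|=1$.

Let $\theta\in\mathbb R^2$ be normal coordinates on the unit sphere about the pole. A displacement $(v-v_0,\theta)$ at fixed $r$ has the components $Z_1=P_0(v-v_0)$ and $Z_\perp=r\theta$ orthogonal to the geodesic. The quadratic phase in \eqref{lens} converts Fermi time, to second order, into the proper time $T=E_0v-S_0$ of the radial congruence. As a statement about $\Phi$, the Jacobi wave function therefore says
\begin{equation}\label{pred}
\Phi\approx(h^3Q_0)^{-1/2}e^{-iT/\e}\,\chi_r\Big(\frac{v-v_0(r)}h,\frac\theta h\Big).
\end{equation}
This is the prediction that we shall test.

\section{Uniform Approximation of the Klein--Gordon Modes}

Let $\Phi=e^{-iEv/\e}R(r)Y_{\ell m}$ and $L=\e(\ell+\frac12)$. Then
\begin{equation}\label{ode}
\frac{\e^2}{r^2}(r^2fR')'-2iE\e\Big(R'+\frac Rr\Big)-\Big(1+\frac{L^2-\e^2/4}{r^2}\Big)R=0 .
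\end{equation}
The horizon is a regular singular point with exponents $0$ and $2iE/\e$. Hence there is a unique solution $R=R_{E\ell}$ that is analytic on $(0,\infty)$ and has $R(1)=E^{-1/2}$.

We take $\e$ small and work in the range
\begin{equation}\label{range}
|E-E_0|\le\tfrac18\e^{1/4},\qquad L\le1,\qquad 0<r\le r_{\max},
\end{equation}
where $r_{\max}=\e^{-1/4}$ if $E_0=1$ and $r_{\max}=\infty$ if $E_0>1$. Constants depend only on $E_0$ and $\psi$ unless stated otherwise. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

For $r\ge1$ we have $P^2=E^2-1+r^{-1}-L^2(r-1)r^{-3}$ and $(r-1)r^{-2}\le\frac14$. It follows that $P\asymp P_0\ge r^{-1/2}$ for all $r\ge\frac12$. For $r\le1$,
\begin{equation}\label{Qn}
Q^2=r(r^2+L^2)\,n,\qquad n=1-r+\frac{E^2r^3}{r^2+L^2}\asymp1 .
\end{equation}
In particular $Q_0\le CQ$ throughout \eqref{range}.

Let $H=H_0^{(1)}$ be the Hankel function. We need its usual expansions at $0$ and $\infty$, the Wronskian $\im(\bar H\,zH')=2/\pi$, and the following fact \cite[\S13.73--13.74]{Watson}: on $z>0$, $|H|^2$ decreases while $z|H|^2$ increases to $2/\pi$. Our approximate mode is
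\begin{equation}\label{Rapp}
R^\app=Q^{-1/2}e^{iS/\e}\times
\begin{cases}1,& r>\frac12,\\[2pt]
\sqrt{\pi z/2}\;e^{-i(z-\pi/4)}H(z),& r\le\frac12,\end{cases}
\end{equation}
where
\begin{equation}
z=\zeta/\e,\qquad \zeta=\int_0^r\frac{P}{|f|}\,dr .
\end{equation}
Note that $S=S|_{r=0}+Er_*+\zeta$ for $r<1$.

We estimate the error by the comparison method of Olver \cite{Olver}. Suppose that $u''+Ku=0$ and $U''+(K+V)U=0$, with $K,V$ real and $|\im\bar UU'|=1/\e$. Define $a,b$ by $u=aU+b\bar U$ and $u'=aU'+b\bar U'$. Then $|a'|=|b'|=\frac\e2|V||U||u|$. By Gronwall's inequality, on any interval that starts with the values $a_0,b_0$,
\begin{equation}\label{gron}
|a-a_0|+|b-b_0|\le(|a_0|+|b_0|)\Big(e^{\e\int|V||U|^2}-1\Big).
\end{equation}

\medskip\noindent i) {\it The region $r\ge\frac12$.} Use the variable $r_*$ on each side of the horizon. The functions $u=re^{-iEr_*/\e}R$ and $U=P^{-1/2}e^{i(S-Er_*)/\e}$ satisfy the equations above with
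\[
K=\frac{P^2}{\e^2}-V_0,\qquad V=V_0-P^{1/2}\partial_{r_*}^2P^{-1/2},\qquad
V_0=f\Big(\frac{f'}r-\frac1{4r^2}\Big).
\]
Since $(P^2)'=O(r^{-2})$, $(P^2)''=O(r^{-3})$ and $P^2\ge c/r$, we have $V=O(|f|r^{-2})$. Thus $\int|V||U|^2|dr_*|\le C\int_{1/2}^\infty r^{-3/2}dr$.

The functions $rR$ and $P^{-1/2}e^{iS/\e}$ are smooth and equal at $r=1$, and $\partial_{r_*}=f\partial_r$. So $(a,b)\to(1,0)$ as $r\to1$ from either side. By \eqref{gron}, $a=1+O(\e)$ and $b=O(\e)$. Therefore $R=R^\app(1+O(\e))$.

\medskip\noindent ii) {\it The region $r\le\frac12$, $r+L\ge\e^{2/3}$.} Put $x=\log\frac r{1-r}$ and $u=e^{-iEr_*/\e}R$. Then $\zeta_x=Q$, and \eqref{ode} becomes
\begin{equation}\label{xeq}
u_{xx}+Ku=0,\qquad K=\frac{Q^2}{\e^2}-\frac{r(1-r)}4 .
\end{equation}
With $q=Q/\zeta$, take
\[
U=e^{i\pi/4}\Big(\frac{\pi}{2\e q}\Big)^{1/2}H(\zeta/\e),\qquad
V=\frac{r(1-r)}4-q^{1/2}(q^{-1/2})_{xx}.
\]
Bessel's equation gives $U_{xx}+(K+V)U=0$. Moreover $\im\bar UU_x=1/\e$, $|U|^2\le1/Q$, and $R^\app=e^{i(S|_{r=0}+Er_*)/\e}U$.

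We now bound $V$. By \eqref{Qn}, $\zeta\asymp Q\asymp r^{1/2}(r+L)$, so $q\asymp1$. Let $d=r/(r+L)$, and note that $r\le Cd$. The function $\gamma=Q_x/Q$ is given by
\[
2\gamma=(1-r)\Big(1+\frac{2r^2}{r^2+L^2}\Big)+\frac{n_x}n .
\]
Since $n_x,n_{xx}=O(r)$, we get $\gamma-\frac12=O(d)$ and $\gamma_x=O(d)$. Because $d$ increases with $x$,
\[
Q-\tfrac12\zeta=\int_{-\infty}^x(\gamma-\tfrac12)Q\,dx=O(d)\,\zeta .
\]
Thus $q-\frac12=O(d)$. The identity $q_x=q(\gamma-q)$ then gives $q_x,q_{xx}=O(d)$, and so $V=O(d)$. Consequently
\begin{equation}\label{errint}
\e\int_x^0|V||U|^2dx\le C\e\int_r^{1/2}\frac{dr}{r^{1/2}(r+L)^2}\le\frac{C\e}{(r+L)^{3/2}} .
\end{equation}
At $r=\frac12$, case i) and the large-$z$ expansion of $H$ give $a_0=e^{iS|_{r=0}/\e}+O(\e)$ and $b_0=O(\e)$. By \eqref{gron}, the relative error of $R^\app$ is $O(\e(r+L)^{-3/2})$. For $\e^{2/3}\le r\le\frac12$ we have $1/z\le C\e r^{-3/2}$, and we also obtain
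\begin{equation}\label{wkb}
\big(Q^{1/2}u,\;-i\e Q^{-1/2}u_x\big)=e^{i(S-Er_*)/\e}\,(1,1)+O(\e r^{-3/2}).
\end{equation}

\medskip\noindent iii) {\it The region $r+L<\e^{2/3}$.} At $r_1=\e^{2/3}$ we have $Q\asymp\e$, so \eqref{wkb} gives $|u|+|u_x|\le C\e^{-1/2}$ there. The coefficient
\[
K=\e^{-2}\big[E^2r^4+r(1-r)(r^2+\e^2\ell(\ell+1))\big]
\]
is positive and increasing, and $K(r_1)\le C$. Hence $|u_x|^2+K|u|^2$ increases with $x$. For $r\le r_1$ this gives $|u_x|\le C\e^{-1/2}$ and $|u|\le C\e^{-1/2}(1+\log(r_1/r))$. On the other hand $z\le C(r/r_1)^{1/2}$, so $|U|\ge c\,\e^{-1/2}(1+\log(r_1/r))$. Thus $|R|\le C|R^\app|$.

\medskip
Together, the three cases show that throughout \eqref{range}
\begin{equation}\label{mode}
|R-R^\app|\le C\eta\,|R^\app|,\qquad
\eta=\begin{cases}\e,&r>\frac12,\\ \min\{1,\e(r+L)^{-3/2}\},&r\le\frac12 .\end{cases}
\end{equation}
In particular $|R|\le CQ^{-1/2}$.

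For fixed $\e$ the integral \eqref{errint} converges at $r=0$, so $a$ and $b$ have limits. As $r\to0$ we have $q\to\frac12$ and $H(z)\sim(i/\pi)\log r$. Hence
\begin{equation}\label{Amode}
A_{E\ell}:=\lim_{r\to0}\frac R{\log r}=\frac{e^{3\pi i/4}}{\sqrt{\pi\e}}\,e^{iS(0;E,L)/\e}\Big[1+O\big(\min\{1,\e L^{-3/2}\}\big)\Big].
\end{equation}

\section{The Relativistic Wave Function of the Falling Particle}

\subsection{The wave packet}

We transfer a function on the plane to the sphere by
\[
(Iu)(\theta)=h^{-1}\Big(\frac{|\theta|}{\sin|\theta|}\Big)^{1/2}u(\theta/h),\qquad|\theta|<\pi .
\]
The adjoint $I^*:L^2(S^2)\to L^2(\mathbb R^2)$ is an isometry. Let $\Lambda=(\frac14-\Delta_{S^2})^{1/2}$, whose eigenvalues are $\ell+\frac12$, and let $\varphi$ be the azimuth. For smooth $u$ supported in $h|y|\le2$, a computation in polar coordinates gives
\begin{equation}\label{inter}
h^2\Lambda^2Iu=I\Big[-\Delta_y-h^2\Big(\frac1{\sin^2h|y|}-\frac1{h^2|y|^2}\Big)\Big(\partial_\varphi^2+\frac14\Big)\Big]u .
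\end{equation}
The difference of fractions is bounded on that region.

On the sphere we write $p=h(\ell+\frac12)$, so that $L=hp$. We also put $E=E_0+hk$. Let $\tilde\psi(k,y)$ be the Fourier transform of $\psi$ in $\xi$ alone. Let $B=\sum_\ell B_\ell(k,\omega)$ be the part of $I\tilde\psi$ with $E$ and $L$ in the range \eqref{range}, where $B_\ell$ is the component of degree $\ell$. The function
\begin{equation}\label{Phi}
\Phi(v,r,\omega)=(2\pi h)^{-1/2}\int dk\,e^{-iEv/\e}\sum_\ell R_{E\ell}(r)B_\ell(k,\omega)
\end{equation}
is an exact solution of the Klein--Gordon equation, smooth across the horizon. We define $\Phi^\app$ by replacing $R$ with $R^\app$. Norms at fixed $r$ are taken in $L^2(dv\,d\omega)$, or equivalently in $L^2(dk\,d\omega)$.

The amplitude satisfies
\begin{equation}\label{Bb}
\|B_\ell\|^2\le Chp,\qquad\big\|(1+|k|)(p+p^{-1/2})B\big\|\le C,\qquad\|B\|\to1 .
\end{equation}
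Indeed, the projection onto degree $\ell$ has norm at most $((2\ell+1)/4\pi)^{1/2}$ from $L^1$ to $L^2$, and $\|Iu\|_{L^1}\le h\|u\|_{L^1}$. This gives the first bound and the bound with weight $p^{-1/2}$. For the rest, split $\tilde\psi$ smoothly into a part supported in $h|y|\le2$ and a remainder of norm $O(h^N)$ for every $N$. Apply \eqref{inter} to the first part, and use $p\le1/h$ for the remainder. The same splitting shows that the part of $I\tilde\psi$ discarded in $B$ tends to zero.

We now sum the errors \eqref{mode}. For $r>\frac12$ the relative error is $O(\e)$. For $r\le\frac12$ we have $|R^\app|^2\asymp|H(z)|^2/\e$ with $z\asymp r^{1/2}(r+hp)/\e$. Let $N^2=|H(z_1)|^2/\e$, where $z_1=r^{1/2}(r+h)/\e$. The two monotonicity properties of $H$ give
\[
c\,(1+p)^{-1}\le|R^\app|^2/N^2\le C(1+p^{-1}).
\]
By \eqref{Bb} and the Cauchy--Schwarz inequality, $\|\Phi^\app\|^2\ge cN^2$. Since $\eta^2\le\min\{1,\e^{1/2}p^{-3}\}$,
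\[
\|\Phi-\Phi^\app\|^2\le CN^2\Big(h\sum_{\ell:\,p\le1}\min\{1,\e^{1/2}p^{-3}\}+\e^{1/2}\Big)\le CN^2\e^{1/6}.
\]
This proves our first result.

\begin{theorem}
For all sufficiently small $\e$ and all $0<r\le r_{\max}$,
\[
\|\Phi(r)-\Phi^\app(r)\|\le C\e^{1/12}\|\Phi^\app(r)\| ,
\]
with $C$ independent of $r$ and $\e$. For $r>\frac12$, the factor $\e^{1/12}$ can be replaced by $\e$.
\end{theorem}

\subsection{From the sphere to the plane}

To compare \eqref{Phi} with \eqref{chi} we must replace spherical harmonics by plane waves. We use finite propagation speed, as in the functional calculus of Cheeger, Gromov and Taylor \cite{CGT}. In the rest of this section, ``locally'' means uniformly on compact subsets of $\{k\in\mathbb R,\ p>0\}$, with constants that may depend on the subset. We write $|D|=(-\Delta_y)^{1/2}$.

\begin{lemma}
Let $\mathcal M_\e(k,p)$ and $g_\e(p)$ be bounded by $C(1+p)^{1/2}$, and let $G_\e(k)$ be real. Suppose that, locally, $\mathcal M_\e-e^{iG_\e}g_\e\to0$ and $|g_\e^{(j)}|\le Ch^{-j/2}$ for $j\le3$. Then, in $L^2(dk\,d^2y)$,
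\[
I^*\mathcal M_\e B-e^{iG_\e}g_\e(|D|)\tilde\psi\to0 .
\]
\end{lemma}

\noindent{\it Proof.} By \eqref{Bb}, the complement of $\{|k|\le1/\delta,\ \delta\le p\le1/\delta\}$ contributes $O(\delta^{1/2})$ to the first term. The same holds for the second term because $\psi$ is Schwartz. We may therefore assume that $g_\e$ has a fixed compact support in $(0,\infty)$ and that $\mathcal M_\e=e^{iG_\e}g_\e$. The operators involved are now uniformly bounded. By density and dominated convergence in $k$, it suffices to prove that $I^*g_\e(h\Lambda)Iu-g_\e(|D|)u\to0$ for each $u\in C_c^\infty(\mathbb R^2)$.

For small $h$ and $|t|\le1/h$, the function $\cos(t|D|)u$ is supported in $h|y|\le2$. The operator $\partial_\varphi^2$ commutes with $\cos(t|D|)$. So \eqref{inter} and Duhamel's formula give
\[
\|I^*\cos(th\Lambda)Iu-\cos(t|D|)u\|\le C_uh^2t^2 .
\]
For $|t|>1/h$ this bound is trivial. Write $g_\e(p)=\int\check g(t)\cos(tp)\,dt$. The Cauchy--Schwarz and Plancherel inequalities, applied separately on $|t|\le h^{-1/2}$ and $|t|>h^{-1/2}$, give $\int t^2|\check g|\,dt\le Ch^{-5/4}$. The difference is therefore $O(h^{3/4})$. $\square$

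\subsection{Range of validity of the Jacobi wave function}

In view of \eqref{pred}, the exact counterpart of $\chi_r$ is
\begin{equation}
\chi^\KG_r(\xi,y)=(hQ_0)^{1/2}e^{iT/\e}\,(I^*\Phi)\big(v_0(r)+h\xi,\,r,\,y\big).
\end{equation}
Its Fourier transform in $\xi$ is $I^*\mathcal MB$, where $\mathcal M=Q_0^{1/2}R\,e^{-i(S_0+hkv_0)/\e}$. This multiplier is bounded, since $|R|\le CQ^{-1/2}$ and $Q_0\le CQ$. Define
\[
G(k,p)=\frac{S(r;E,L)-S_0-hkv_0}{\e},\qquad G_1(k)=G(k,0),\qquad G_2(p)=G(0,p),
\]
and set these functions to zero outside \eqref{range}. Introduce also
\begin{equation}
\alpha=\e r^{-5/2},\qquad\beta=h\int_1^r\frac{dr}{P_0^5}.
\end{equation}
Let $\e\to0$ with $r=r(\e)\le r_{\max}$. Passing to a subsequence, we assume that $r/h\to\lambda$, $\alpha\to\alpha_0$ and $\beta\to\beta_0$, with limits in $[0,\infty]$. The following three facts hold locally. The first two also hold at $r=0$.

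\medskip\noindent(a) $G-G_1-G_2\to0$. Indeed, by \eqref{dS},
\[
\partial_E\,\frac{\partial S}{\partial(L^2)}=-\int_1^r\frac{E\,dr}{2r^2P^3}.
\]
This is $O(1)$ if $r\le1$ or $E_0>1$, and $O(\e^{-1/8})$ otherwise. The difference in (a) is thus $O(h^3\e^{-9/8})=O(\e^{3/8})$.

\medskip\noindent(b) $|G_2^{(j)}|\le Ch^{-1/2}$ for $j=1,2,3$. Here
\begin{equation}\label{G2p}
G_2'(p)=p\int_1^r\frac{dr}{Q}.
\end{equation}
The integral is bounded for $r\ge1$. For $r\le1$ its modulus is at most $C\int_0^1r^{-1/2}(r+h)^{-1}dr=O(h^{-1/2})$. Further derivatives obey the same bound, because $|\partial_p^jP^2|\le CP^2$.

\medskip\noindent(c) $Q/Q_0\to(1+p^2/\lambda^2)^{1/2}$, with the value $\infty$ if $\lambda=0$. This follows from \eqref{PS}.

\medskip
If $\lambda=0$, then $\mathcal M\to0$ locally by (c), and so $\chi_r^\KG\to0$. If $\lambda>0$, then \eqref{mode}, \eqref{wkb} and Lemma 1 give
\begin{equation}\label{main}
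\hat\chi_r^\KG-(1+p^2/\lambda^2)^{-1/4}e^{i(\Gamma_1+\Gamma_2)}\hat\chi_r\to0\quad\text{in }L^2,
\end{equation}
where $\Gamma_1=G_1-s_1k^2/2$ and $\Gamma_2=G_2-s_2p^2/2$.

By \eqref{dS}, $\Gamma_1$ and its first two derivatives vanish at $k=0$. Locally,
\begin{equation}\label{Ga1}
\Gamma_1'''=-3hE\int_1^r\frac{dr}{P(r;E,0)^5}=-3E_0\beta\,(1+o(1)).
\end{equation}
As a function of $\mu=p^2$, $\Gamma_2$ and its first derivative vanish at $\mu=0$, and
\begin{equation}\label{Ga2}
\frac{d^2\Gamma_2}{d\mu^2}=\frac\e4\int_1^r\frac{f\,dr}{r^4P^3}.
\end{equation}
For small $r$ we have $|f|r^{-4}P_0^{-3}=r^{-7/2}(1+O(r))$. If $\lambda=\infty$, then \eqref{Ga2} equals $\frac\alpha{10}(1+o(1))+o(1)$, uniformly for bounded $\mu$. If $\lambda<\infty$, then $\alpha_0=\infty$, and \eqref{Ga2} is locally at least $c\,\e h^{-5/2}$, which tends to infinity.

When $\alpha_0$ and $\beta_0$ are finite, it follows that $\lambda=\infty$, $\Gamma_1\to-E_0\beta_0k^3/2$ and $\Gamma_2\to\alpha_0p^4/20$.

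When one of them is infinite and $\lambda>0$, we use van der Corput's lemma \cite[Ch.~VIII]{Stein}. It states that $|\Gamma^{(j)}|\ge\kappa$ on an interval, with $j\ge2$, implies $|\int e^{i\Gamma}|\le C_j\kappa^{-1/j}$ on that interval. We apply it to \eqref{Ga1} or \eqref{Ga2}. Approximating in $L^1$ by step functions gives
\[
\int(1+p^2/\lambda^2)^{-1/4}e^{i(\Gamma_1+\Gamma_2)}|\hat\psi|^2\,dk\,d^2p\to0 .
\]
Together with \eqref{main}, this proves our second result.

\begin{theorem}
Let $\e\to0$ with $0<r\le r_{\max}$, $\alpha\to\alpha_0$ and $\beta\to\beta_0$.

i) If $\alpha_0$ and $\beta_0$ are finite, then
\[
\Big\|\hat\chi_r^\KG-\exp\Big[i\Big(\frac{\alpha_0p^4}{20}-\frac{E_0\beta_0k^3}2\Big)\Big]\hat\chi_r\Big\|\to0 .
\]

ii) If either is infinite, then $\langle\chi_r^\KG,\chi_r\rangle\to0$.

\noindent Consequently, for every $\psi$, $\|\chi_r^\KG-\chi_r\|\to0$ if and only if
\[
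\e^{2/5}\ll r\ll\e^{-1/7}\quad(E_0=1),\qquad\qquad
\e^{2/5}\ll r\ll\e^{-1/2}\quad(E_0>1).
\]
\end{theorem}

For the last assertion, note that the phase factor in i) differs from $1$ almost everywhere unless $\alpha_0=\beta_0=0$. Also $\beta=\frac27h(r^{7/2}-1)$ if $E_0=1$, while $\beta\asymp hr$ for large $r$ if $E_0>1$.

\subsection{Arrival at the singularity}

The Klein--Gordon flux through the surface of radius $r$, per unit solid angle, is
\begin{equation}
J_r(\omega)=-\e r^2\int\im\big[\bar\Phi\,(f\partial_r+\partial_v)\Phi\big]\,dv .
\end{equation}
Its integral over the sphere is conserved, and evaluation at the horizon shows that it equals $\|B\|^2\to1$.

For $r\le\frac12$ put $X=e^{-iEr_*/\e}\sum_\ell R_{E\ell}B_\ell$. By Plancherel's theorem and \eqref{xeq},
\[
J_r=\e\int\im(\bar XX_x)\,dk,\qquad
\partial_xJ_r=\e r(1-r)\operatorname{div}_{S^2}\int\im(\bar X\nabla X)\,dk .
\]
The bound $|R|^2\le Cr^{-1/2}L^{-1}$ and \eqref{Bb} give $\|X\|\le Cr^{-1/4}h^{-1/2}$ and $\|\e\nabla X\|\le Cr^{-1/4}h^{1/2}$. Integrating in $x$, we find for any smooth $F$ on the sphere
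\begin{equation}\label{hold}
\Big|\int F\,(J_r-J_{r'})\,d\omega\Big|\le Cr^{1/2}\sup|\nabla F|,\qquad0<r'<r\le\tfrac12,
\end{equation}
with $C$ independent of $\e$. For fixed $\e$, $J_r$ contains a fixed finite set of harmonics. Hence $J_0=\lim_{r\to0}J_r$ exists, and \eqref{hold} extends to $r'=0$. The limit $A=\lim_{r\to0}\Phi/\log r$ also exists, and is given by \eqref{Phi} with $A_{E\ell}$ in place of $R_{E\ell}$.

Now let $\e\to0$ and $r\to0$ with $r/h\to\lambda$. Put $\sigma=\max\{r,h\}$ and $w=h\sigma^{-1/2}$. Insert \eqref{Qn} into \eqref{G2p} and rescale the integration variable by $\sigma$. Dominated convergence shows that, locally, $-\sigma^{1/2}G_2'\to\Theta_\lambda$, where
\begin{equation}\label{Theta}
\Theta_\lambda(p)=\max\{1,\lambda\}^{1/2}\int_\lambda^\infty\frac{p\,du}{\sqrt{u(u^2+p^2)}},\qquad\Theta_\infty(p)=2p .
\end{equation}

In Fourier space, multiplication by $e^{i\sigma^{1/2}a\cdot y}$ is translation by $\sigma^{1/2}a$. Moreover
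\[
G_2(|\bp-\sigma^{1/2}a|)-G_2(p)\to\Theta_\lambda(p)\,a\cdot\bp/p\qquad(p>0).
\]
Let $F\in C_c^\infty(\mathbb R^2)$, and integrate over $a$ against its Fourier transform. For fixed $\psi_1,\psi_2\in L^2(\mathbb R^3)$ we obtain
\begin{equation}\label{ego}
\big\langle e^{iG_2(|D|)}\psi_1,\;F(\sigma^{1/2}y)\,e^{iG_2(|D|)}\psi_2\big\rangle\to
\int F\Big(\Theta_\lambda(p)\frac\bp p\Big)\overline{\hat\psi_1}\,\hat\psi_2\,dk\,d^2p .
\end{equation}

Suppose first that $\lambda>0$. Then $J_r=\operatorname{Re}\int\bar X_1X_2\,dk$, with $X_1=Q_0^{1/2}X$ and $X_2=-i\e Q_0^{-1/2}X_x$. By \eqref{wkb}, (a) and (c), these are obtained from $B$ by the multipliers
\[
(1+p^2/\lambda^2)^{\mp1/4}e^{iG_2}+o(1),
\]
up to a common phase that depends only on $k$. Both multipliers are $O((1+p)^{1/2})$, since $Q/Q_0\le C(1+L/r)$. We apply Lemma 1 and then \eqref{ego} with $\hat\psi_{1,2}=(1+p^2/\lambda^2)^{\mp1/4}\hat\psi$. The two amplitude factors cancel, and
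\begin{equation}\label{law}
\int F(\theta/w)\,J_r\,d\omega\to\int F\Big(\Theta_\lambda(p)\frac\bp p\Big)|\hat\psi|^2\,dk\,d^2p .
\end{equation}

Suppose next that $\lambda=0$, allowing $r=0$. Then $w=h^{1/2}$. By \eqref{hold}, replacing $r$ by $\delta h$ with $0<\delta<1$ changes the left side of \eqref{law} by $O(\delta^{1/2})$. We let $\e\to0$ and then $\delta\to0$. Since $\Theta_\delta\to\Theta_0$, \eqref{law} holds in this case too.

Finally, by \eqref{Amode}, the multiplier that produces $\sqrt{\pi\e}\,A$ from $B$ is bounded. Locally it equals $e^{iG_2}+o(1)$ at $r=0$, up to a phase that depends only on $k$. Lemma 1 and \eqref{ego} therefore apply to $A$ as well. The integral \eqref{Theta} at $\lambda=0$ is a beta function:
\begin{equation}
\Theta_0(p)=c_*\sqrt p,\qquad c_*=\frac{\Gamma(1/4)^2}{2\sqrt\pi}\approx3.71 .
\end{equation}
Changing variables to $Y=c_*\bp/\sqrt p$ gives our third result.

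\begin{theorem}
Let $\e\to0$ and $r\to0$ with $r/\e^{1/2}\to\lambda\in[0,\infty]$. Then \eqref{law} holds for every $F\in C_c^\infty(\mathbb R^2)$. At the singularity, $\pi\e\|A\|^2\to1$. In the variable $Y=\theta/\e^{1/4}$, both $J_0\,d\omega$ and $\pi\e\big(\int|A|^2dv\big)d\omega$ converge, against such test functions, to the probability density
\begin{equation}\label{ring}
\nu(Y)=\frac{2|Y|^2}{c_*^4}\int\Big|\hat\psi\Big(k,\frac{|Y|\,Y}{c_*^2}\Big)\Big|^2dk .
\end{equation}
\end{theorem}

The density \eqref{ring} vanishes at the classical point of impact for every $\psi$. For an axisymmetric Gaussian packet with $\int|\hat\psi|^2dk=(\pi p_0^2)^{-1}e^{-p^2/p_0^2}$, it is the ring
\begin{equation}
\nu(Y)=\frac{2|Y|^2}{\pi c_*^4p_0^2}\exp\Big(-\frac{|Y|^4}{c_*^4p_0^2}\Big).
\end{equation}

We can now compare with the Jacobi wave function. It has $s_2p^2/2$ in place of $G_2$, with $s_2\sim-2r^{-1/2}$. The argument leading to \eqref{ego} then gives the law \eqref{law} with $2p\max\{1,\lambda^{-1/2}\}$ in place of $\Theta_\lambda$. The two functions agree for $\lambda=\infty$. For $0<\lambda<\infty$ the Jacobi value is strictly larger at every $p>0$, so the laws differ. For $\lambda=0$ the Jacobi packet escapes to infinity in $Y$. Thus its angular probabilities are correct as $r\to0$ exactly when $r\gg\e^{1/2}$.

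\section{Concluding Remarks}

Equations \eqref{Rapp} and \eqref{Phi} describe the falling particle at every radius below $r_{\max}$, with a uniform error bound. They reduce to the Jacobi wave function of \cite{SPB} on the range given in Theorem 2. Below that range, the packet acquires a quartic phase at $r\sim\e^{2/5}$, and its angular spreading saturates at $r\sim\e^{1/2}$. At $r\sim\e$ its typical modes stop oscillating and begin to grow logarithmically.

The arrival law has a classical interpretation. A geodesic with small angular momentum $L$ is deflected by about $c_*\sqrt L$ before it reaches $r=0$, and the uncertainty principle makes $L$ of order $\e^{1/2}$. This square root cannot arise from the linear Jacobi equation. Theorem 3 shows that the exact field obeys the resulting law, even though the WKB approximation fails before the singularity is reached.

These scales can be far above the Planck regime. For a spinless particle with the electron mass and a black hole of one solar mass, $\e\approx1.3\times10^{-16}$. The lengths $2M\e^{2/5}$ and $2M\e^{1/2}$ are then about $1$~mm and $30~\mu$m.

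The results concern a scalar test field and packets of width $\e^{1/2}$ at the horizon. The thresholds of Theorem 2 refer to the identification \eqref{pred} on surfaces of constant $r$, whereas the flux law of Theorem 3 involves no phase convention. For $E_0>1$ the solution \eqref{Phi} is a superposition of the usual modes incident from infinity. For $E_0=1$ it generally includes slightly bound energies, which is why we restrict to $r\le\e^{-1/4}$. We do not claim that the exponent $1/12$ is optimal. Nonradial fall and rotating black holes are not treated here.

\begin{thebibliography}{99}
\bibitem{SPB} A. C. V. V. de Siqueira, I. A. Pedrosa and E. R. Bezerra de Mello, arXiv:hep-th/9709094.
\bibitem{LR} H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. {\bf 10} (1969) 1458.
\bibitem{Fermi} T. R. Perche and J. Neuser, arXiv:2012.08539; F. Hammad, P. Sadeghi, N. Fleury and A. Leblanc, arXiv:2102.09534; Q. Exirifard and E. Karimi, arXiv:2105.13896 and arXiv:2207.13182.
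\bibitem{beams} G. A. Hagedorn, Commun. Math. Phys. {\bf 71} (1980) 77; J. Ralston, in {\it Studies in Partial Differential Equations}, MAA Stud. Math. {\bf 23} (1982) 206; J. Sbierski, arXiv:1311.2477.
\bibitem{DN} A. G. Doroshkevich and I. D. Novikov, Sov. Phys. JETP {\bf 47} (1978) 1.
\bibitem{FS} G. Fournodavlos and J. Sbierski, arXiv:1804.01941.
\bibitem{Li} W. Li, arXiv:2401.08437.
\bibitem{Watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. {\bf 17} (1982) 15.
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
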